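\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{proposition}{\indent Proposition}[section]
\newtheorem{corollary}{\indent Corollary}[section]
\newtheorem{remark}{\indent Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\renewcommand{\proofname}{\bf Proof}

\title{\Large \bf Coercivity and maximum principle for GJMS operator of order six on arbitrary closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence theory for the sixth order GJMS operator $P_g^6$ assumes that $P_g^6$ is coercive and has a positive Green's function. We show that these assumptions do not restrict the topology in dimensions $n\geq 9$. Every closed manifold of dimension $n\geq 7$ carries a metric with coercive $P_g^6$. For $n\geq 9$, every such metric is a $C^{2,\alpha}$ limit of metrics for which $P_g^6$ is coercive and satisfies the strong maximum principle. As a consequence, every closed connected manifold of dimension $n\geq 9$ has an open set of conformal classes in which the sixth order Yamabe constant is positive and is attained by a metric of constant $Q$-curvature.

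{\bf 2020 MSC:} Primary 53C18, 53C21, 58J05; Secondary 35B50, 35J08, 35J35.
\end{abstract}

\section{Introduction}

The variational approach to the constant $Q$-curvature problem rests on two properties of the underlying operator: it should be coercive, and its Green's function should be positive. For the conformal Laplacian these amount to the existence of a conformal metric of positive scalar curvature. Many manifolds, for instance tori, have no such metric \cite{sy,gl2}. For the Paneitz-Branson operator both properties hold when the Yamabe constant and the $Q$-curvature are positive \cite{gm,hy,li}.

In order six, Chen and Hou \cite{ch} obtained positive solutions on Einstein manifolds of positive scalar curvature, where the operator is a product of second order operators. In later work the two properties have been taken as hypotheses. This is the case in the existence theorems of Mazumdar-V\'etois \cite{mv} and Mazumdar-Ndiaye \cite{mn}, and in the compactness theory of Gong-Kim-Wei \cite{gkw}. To our knowledge they have been verified only for rather special metrics and their small perturbations. Besides positive Einstein metrics, these are certain Einstein products (Case-Malchiodi \cite{cm}) and Kleinian manifolds with small limit set (Qing-Raske \cite{qr}). All of these manifolds admit positive scalar curvature. Moreover, Gong-Li-Wei \cite{glw} recently showed that positivity of the $Q$-curvatures of orders two, four and six does not imply the strong maximum principle, contrary to earlier conjectures (cf. the survey \cite{cg}). It is therefore natural to ask to which manifolds the sixth order theory applies. We prove that it applies to all closed manifolds of dimension at least nine.

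We recall the operator of Graham-Jenne-Mason-Sparling \cite{gjms} in the explicit form given in \cite{juhl}, with the signs of \cite{ch}. Let $n\geq 7$. Write $A=\frac{1}{n-2}({\rm Ric}-Jg)$ for the Schouten tensor, where $J=\tr A=\frac{R_g}{2(n-1)}$. The Cotton and Bach tensors are
$$C_{ijk}=\nabla_kA_{ij}-\nabla_jA_{ik},\qquad B_{ij}=\nabla^kC_{ijk}+A^{kl}W_{ikjl},$$
with the convention ${\rm Ric}_{ij}=g^{kl}R_{ikjl}$. With $\Delta=-\delta d$, put
\begin{align*}
T_2=&\,(n-2)Jg-8A,\\
T_4=&\Big(-\tfrac{3n^2-12n-4}{4}J^2+4(n-4)|A|^2+(n-6)\Delta J\Big)g+8(n-2)JA-48A^2-\tfrac{16}{n-4}B,\\
Q_g=&\,48\sigma_3(A)+\tfrac{16}{n-4}\langle B,A\rangle-\tfrac{n+2}{2}\Delta(J^2)+4\Delta|A|^2-8\delta(A\,dJ)+\Delta^2J\\
&-\tfrac{n-6}{2}J\Delta J-4(n-6)J|A|^2+\tfrac{n^2-36}{4}J^3 .
\end{align*}
Then $P_g=P_g^6$ is given by
\begin{equation}\label{P}
P_g=-\Delta^3-\Delta\delta T_2d-\delta T_2d\Delta-\tfrac{n-2}{2}\Delta(J\Delta)-\delta T_4d+\tfrac{n-6}{2}Q_g .
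\end{equation}
Its quadratic form is
\begin{equation}\label{E}
E_g(u)=\int_M\Big(|\nabla\Delta u|^2-2T_2(\nabla\Delta u,\nabla u)-\tfrac{n-2}{2}J(\Delta u)^2-T_4(\nabla u,\nabla u)+\tfrac{n-6}{2}Q_gu^2\Big)d\mu_g ,
\end{equation}
and we write $E_g(u,v)$ for the associated symmetric bilinear form. Conformal covariance means that
\begin{equation}\label{cov}
E_{\tilde g}(u)=E_g(\phi u)\qquad\hbox{if~~}\tilde g=\phi^{\frac{4}{n-6}}g .
\end{equation}
If $g$ is Einstein, then (cf. \cite{gover,ch})
\begin{equation}\label{fact}
P_g=\prod_{i=1}^3\Big(-\Delta+\frac{(n+2i-2)(n-2i)}{4n(n-1)}R_g\Big).
\end{equation}
On a closed manifold, $P_g$ is called \emph{coercive} if its lowest eigenvalue $\lambda_1(P_g)$ is positive. Equivalently, the conformal invariant
$$Y_6(M,g)=\inf_{u\in H^3(M)\setminus\{0\}}\frac{E_g(u)}{\big(\int_M|u|^{2^\sharp}d\mu_g\big)^{2/2^\sharp}},\qquad 2^\sharp=\frac{2n}{n-6},$$
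is positive. If in addition the Green's function $G_g$ is positive, then $P_g$ satisfies the strong maximum principle: $P_gu\geq0$ implies $u>0$ or $u\equiv0$.

\begin{theorem}\label{main}
Let $M^n$ be any closed connected smooth manifold.
\begin{enumerate}
\item[(a)] If $n\geq7$, there is a smooth metric $g$ on $M$ such that $P_g$ is coercive.
\item[(b)] If $n\geq9$, there is a smooth metric $g$ on $M$ such that $P_g$ is coercive and its Green's function is positive.
\end{enumerate}
In both cases, given a metric $g_0$ and $\epsilon>0$, one can arrange that $g=g_0$ outside a set of $g_0$-volume less than $\epsilon$. If the Yamabe constant of $g_0$ is nonzero, one can also arrange that the Yamabe constant of $g$ has the same sign.
\end{theorem}

\begin{corollary}\label{cor}
Let $M^n$ be closed and connected, $n\geq9$, and let $\Lambda\geq1$. There is a nonempty $C^\infty$-open set of metrics $g$ on $M$ with the following properties. The constant $Y_6(M,g)$ is positive and is attained by a smooth positive function, which defines a conformal metric of constant positive $Q$-curvature. Furthermore, for every smooth $f>0$ with $\max f\leq\Lambda\min f$, there is a smooth solution of
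$$P_gu=fu^{\frac{n+6}{n-6}},\qquad u>0\hbox{~~in~~}M.$$
\end{corollary}

Thus tori and hyperbolic manifolds carry metrics for which $P_g$ is coercive and satisfies the strong maximum principle. On every manifold of dimension $n\geq 9$ such a metric can be taken with negative scalar curvature. It can be taken with positive scalar curvature whenever the manifold admits positive scalar curvature at all. Our construction changes the conformal class, and it does not decide whether a given class has these properties. We have not been able to prove (b) for $n=7,8$, and we do not treat orders higher than six.

The proof of (a) uses a gluing along submanifolds of codimension three. The neck is that of Gromov-Lawson \cite{gl1} and Schoen-Yau \cite{sy}, in the conformal gauge of Ammann-Dahl-Humbert \cite{adh}, where it is modelled on the products $\mathbb H^{n-2}\times S^2$ with varying curvatures. The main new fact is that $P_g$ is strictly positive on all of these products, which is false for the Paneitz-Branson operator. A long neck then acts on $P_g$ as a Dirichlet condition, because codimension three sets have positive $H^3$ capacity. Many small Dirichlet obstacles make the operator coercive, as in the crushed ice problem of Rauch-Taylor \cite{rt}.

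For (b), we first find a potential $V\geq0$, concentrated along an arc, such that $P_g-V$ is nonnegative and has a positive null function. We then produce $-V$ by a rapid oscillation of the metric. The sign of this effect is the familiar sign of the second variation of total $Q$-curvature (cf. \cite{mat}). The last step uses the known principle that a Green's function becomes positive near a simple eigenvalue with a positive eigenfunction (cf. \cite{ss}).

Section \ref{sec2} contains the gluing construction and the proof of (a). The algebra for the model spaces is postponed to Appendix \ref{app}. In Section \ref{sec3} we prove the approximation result, Theorem \ref{dense}, and deduce (b) and Corollary \ref{cor} from it.

\section{Coercivity of $\mathbf{P_g}$}\label{sec2}

Let $L_g=-\Delta+\frac{n-2}{2}J$ be the conformal Laplacian, and set $\|u\|_{H^3}^2=\sum_{i=0}^3\|\nabla^iu\|_2^2$. Commuting derivatives gives $\|\nabla^3u\|_2^2\leq\|\nabla\Delta u\|_2^2+C\|u\|_{H^2}^2$, and integration by parts gives $\|\nabla^iu\|_2^2\leq C\|\nabla^{i-1}u\|_2\|\nabla^{i+1}u\|_2$. Hence \eqref{E} yields
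\begin{equation}\label{garding}
\|u\|_{H^3}^2\leq C_1E_g(u)+C_2\|u\|_2^2 .
\end{equation}
Here $C_1,C_2>0$ depend only on $n$ and on bounds for the curvature and its first four derivatives.

For $c\in[-1,1]$, consider the model space
$$Z_c=\big(\R\times\R^{n-3}\times S^2,\ dt^2+e^{2ct}|dz|^2+g_{S^2}\big).$$
It is the product of the unit sphere with the $(n-2)$-dimensional space form of curvature $-c^2$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{model}
For each $n\geq7$ there is $\mu_0>0$ such that, for all $c\in[-1,1]$ and $u\in C_c^\infty(Z_c)$,
$$\int_{Z_c}uPu\,d\mu\geq\mu_0\int_{Z_c}u^2d\mu,\qquad\int_{Z_c}uLu\,d\mu\geq\frac14\int_{Z_c}u^2d\mu .$$
\end{lemma}

Suppose that a closed $(n-3)$-manifold $N$ is embedded in two closed $n$-manifolds $M_1,M_2$, with trivialized normal bundles. None of these manifolds needs to be connected. We denote by $M_1\#_NM_2$ the manifold obtained by deleting the two tubular neighborhoods $N\times B^3$ and identifying the two boundaries $N\times S^2$.

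\begin{proposition}\label{glue}
Let $n\geq7$, and let $g_i$ be a metric on $M_i$, $i=1,2$. Assume that for some $c_0>0$,
\begin{equation}\label{dirichlet}
E_{g_i}(w)\geq c_0\|w\|_{H^3}^2\qquad\hbox{for all~~}w\in C_c^\infty(M_i\setminus N).
\end{equation}
Then $M_1\#_NM_2$ carries a metric $g$ with coercive $P_g$, which is conformal to $g_i$ outside any prescribed neighborhood of $N$ in $M_i$. If $L_{g_1}$ and $L_{g_2}$ are coercive, one can arrange that $L_g$ is coercive too.
\end{proposition}

\begin{proof}
\emph{Step 1: the two ends.} Use the normal exponential map and an orthonormal framing to identify a tube around $N$ with $N\times B^3_{r_0}$. Let $r$ be the distance to $N$, and let $h_i$ be the metric induced on $N$. Choose a smooth function $\rho_i>0$ on $M_i\setminus N$ which equals $r$ near $N$, and put $\hat g_i=\rho_i^{-2}g_i$. In terms of $s=-\log r$,
\begin{equation}\label{end}
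\hat g_i=ds^2+e^{2s}h_i+g_{S^2}+O(e^{-s}).
\end{equation}
The error bound holds with all covariant derivatives, measured by the leading term.

For $w\in C_c^\infty(0,\infty)$, Hardy's inequality applied three times gives
$$\int w^2r^{-4}dr\leq\frac49\int (w')^2r^{-2}dr\leq\frac{16}{9}\int (w'')^2dr\leq\frac{64}{9}\int (w''')^2r^2dr .$$
The volume element of the tube is comparable to $r^2dr\,d\mu_{S^2}d\mu_{h_i}$. Applying the inequality along normal geodesics, after a cut-off, we obtain $\int w^2\rho_i^{-6}d\mu_{g_i}\leq C\|w\|_{H^3}^2$ for $w\in C_c^\infty(M_i\setminus N)$. Now take $w=\rho_i^{-(n-6)/2}u$. By \eqref{cov} and \eqref{dirichlet}, there is $\mu_1\in(0,\mu_0]$ such that
\begin{equation}\label{endpos}
E_{\hat g_i}(u)\geq\mu_1\int u^2d\mu_{\hat g_i}\qquad\hbox{for all~~}u\in C_c^\infty(M_i\setminus N).
\end{equation}

\emph{Step 2: the neck.} Fix a smooth even concave function $\Phi$ with $\Phi(\theta)=4-|\theta|$ for $|\theta|\geq1$. Then $|\Phi'|\leq1$, and $\Phi\geq1$ on $[-3,3]$. Fix a smooth path of metrics $h(\theta)$ on $N$, equal to $h_1$ for $\theta\leq-1$ and to $h_2$ for $\theta\geq1$.

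For large $j$, remove $\{s\geq7j\}$ from both manifolds. Identify the two regions $\{j<s<7j\}$ with the neck $(-3j,3j)\times N\times S^2$, by $s=4j+t$ on $M_1$ and $s=4j-t$ on $M_2$. The result is $M_1\#_NM_2$. On the neck put
$$\bar g_j=dt^2+e^{2j\Phi(t/j)}h(t/j)+g_{S^2}.$$
Let $\tilde g_j$ equal $\hat g_1$ on the side $t\leq-2j$, equal $\hat g_2$ on the side $t\geq2j$, and equal $\bar g_j$ for $|t|\leq j$. In the two remaining regions, interpolate with fixed cut-off functions of $t/j$. By \eqref{end}, $\tilde g_j-\bar g_j=O(e^{-j})$ on the neck, with all derivatives. The curvature of $\tilde g_j$ and its derivatives are bounded independently of $j$, so \eqref{garding} holds with uniform constants.

\emph{Step 3: localization.} Fix a small $\epsilon>0$. In this step $C$ is independent of $\epsilon$ and $j$, and $j$ is large depending on $\epsilon$. Cover $N$ by finitely many coordinate patches $U_b$. Take them so small that, for each $\theta$, the metric $h(\theta)$ lies between $1-\epsilon$ and $1+\epsilon$ times a constant coefficient metric $h_b(\theta)$ on $U_b$. Choose $\vartheta_b\in C_c^\infty(U_b)$ with $\sum\vartheta_b^2=1$.

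Next choose functions $\sigma_-,\sigma_+,\sigma_1,\sigma_2,\dots$ whose squares add up to one, which depend only on $t$ in the neck and are locally constant outside it. We require the following:
\begin{itemize}
\item $\sigma_-$ is supported on the side $t<-2j$, and $\sigma_+$ on the side $t>2j$;
\item each $\sigma_a$ is supported in a slab $\{|t-t_a|<1/\epsilon\}$ of the neck;
\item at most two of the functions are nonzero at any point, and their derivatives of orders one to three are bounded by $C\epsilon$.
\end{itemize}
Let $\chi$ run through the functions $\sigma_\pm$ and $\sigma_a\vartheta_b$. The covariant derivatives of $\vartheta_b$ with respect to $\tilde g_j$ tend to zero as $j\to\infty$. Therefore
$$\sum_\chi\chi^2=1,\qquad\sum_\chi\sum_{i=1}^3|\nabla^i\chi|^2\leq C\epsilon^2 .$$
By \eqref{E} and the Leibniz rule, every smooth $u$ satisfies
\begin{equation}\label{ims}
\Big|E_{\tilde g_j}(u)-\sum_\chi E_{\tilde g_j}(\chi u)\Big|\leq C\epsilon\|u\|_{H^3}^2,\qquad\sum_\chi\|\chi u\|_{H^3}^2\leq C\|u\|_{H^3}^2 .
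\end{equation}

On the support of $\sigma_a\vartheta_b$, the metric $\tilde g_j$ is within $C\epsilon$ in $C^6$ of
$$dt^2+e^{2j\Phi(t_a/j)+2c(t-t_a)}h_b(t_a/j)+g_{S^2},\qquad c=\Phi'(t_a/j).$$
After a linear change of the coordinates on $U_b$, this is a piece of $Z_c$. Using Lemma \ref{model} for these $\chi$ and \eqref{endpos} for $\chi=\sigma_\pm$, we get in all cases
$$E_{\tilde g_j}(\chi u)\geq\mu_1\|\chi u\|_2^2-C\epsilon\|\chi u\|_{H^3}^2 .$$
Summing over $\chi$ and using \eqref{ims} and \eqref{garding}, we find
$$(1+C\epsilon)E_{\tilde g_j}(u)\geq(\mu_1-C\epsilon)\|u\|_2^2 .$$
So $P_{\tilde g_j}$ is coercive for all large $j$, and we take $g=\tilde g_j$.

Finally, suppose that both $L_{g_i}$ are coercive. Hardy's inequality $\int w^2dr\leq4\int(w')^2r^2dr$ gives $\int w^2\rho_i^{-2}d\mu_{g_i}\leq C\|w\|_{H^1}^2$. By conformal covariance, the analogue of \eqref{endpos} holds for $L_{\hat g_i}$. Step 3 applies with $H^1$ in place of $H^3$ and with the second inequality of Lemma \ref{model}. It shows that $L_{\tilde g_j}$ is coercive for all large $j$.
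\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(a)]
Fix a metric $g_0$ on $M$. Let $\Sigma$ be the round $(n-3)$-sphere of radius $1/4$ in $\R^{n-2}\subset\R^n$. If $w$ is smooth on the closed unit ball of $\R^n$ and vanishes on $\Sigma$, then
\begin{equation}\label{poincare}
\|w\|_{L^2(B_1)}\leq C\sum_{i=1}^3\|\nabla^iw\|_{L^2(B_1)} .
\end{equation}
Otherwise a sequence of such functions would converge in $H^3(B_1)$ to a nonzero constant. This is impossible, because the trace map $H^3(B_1)\to L^2(\Sigma)$ is continuous.

For small $\delta$, let $\{x_i\}$ be a maximal $\delta$-separated set in $M$. The balls $B_\delta(x_i)$ cover $M$ with multiplicity bounded independently of $\delta$, and the balls $B_{\delta/2}(x_i)$ are disjoint. Let $N$ be the union of the disjoint spheres $N_i=\exp_{x_i}(\delta\Sigma)$. Their normal bundles are trivial. Scaling \eqref{poincare} and summing over $i$ gives
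$$\|w\|_2\leq C\delta\|w\|_{H^3}\qquad\hbox{for all~~}w\in C_c^\infty(M\setminus N),$$
with $C$ independent of $\delta$. By \eqref{garding}, condition \eqref{dirichlet} holds for $(M_1,g_1)=(M,g_0)$ once $\delta$ is small. Fix such a $\delta$.

Let $M_2$ consist of one copy of $S^3\times S^{n-3}$ for each $N_i$, with the product Einstein metric, and embed $N_i$ in it as $\{{\rm pt}\}\times S^{n-3}$. Its conformal Laplacian is coercive. By \eqref{fact} its sixth order operator is coercive as well, so \eqref{dirichlet} holds on $M_2$.

The gluing replaces each tube $N_i\times B^3$ by $N_i\times(S^3\setminus B^3)$, attached by a product map. Hence $M\#_NM_2$ is diffeomorphic to $M$, by a map which is the identity outside a small neighborhood of $N$. Proposition \ref{glue} now provides a metric $g$ on $M$ with coercive $P_g$. After a conformal change, $g=g_0$ outside an arbitrarily small neighborhood of $N$.

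If $g_0$ has positive Yamabe constant, so does $g$, by the last statement of Proposition \ref{glue}. Suppose it is negative. Since $N$ has codimension three, $C_c^\infty(M\setminus N)$ is dense in $H^1(M)$, and it contains a function $w$ with $\int wL_{g_0}w\,d\mu_{g_0}<0$. We may assume that $g=g_0$ on the support of $w$. Then the Yamabe constant of $g$ is negative.
\end{proof}

\section{$\mathbf{n\geq9}$ and positive Green's function}\label{sec3}

In this section $M$ is closed and connected, and $d=d_g(x,y)$. We use one standard fact about Green's functions. Let $P'$ be $P_g$, or $P_g$ plus a symmetric operator with smooth kernel, and assume that $P'$ is invertible. Its inverse is a classical pseudodifferential operator with principal symbol $|\xi|^{-6}$. So its kernel $G$ is symmetric, is continuous off the diagonal, and equals $(c_n+o(1))d^{6-n}$ as $d\to0$, with $c_n>0$. In particular,
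\begin{equation}\label{green}
c\,d^{6-n}-C\leq G(x,y)\leq C\,d^{6-n}
\end{equation}
for some $c,C>0$. These statements are locally uniform in the metric and in the smooth kernel. It follows that the conditions ``$P_g$ is coercive and $G_g>0$'' define an open set of metrics in the $C^\infty$ topology.

\begin{lemma}\label{potential}
Assume $n\geq9$ and that $P_g$ is coercive. Then there are a coordinate ball $U\subset M$ and a function $a\in C_c^\infty(U)$ with the following property: for $V=a^2$, the operator $P_g-V$ is nonnegative, and its kernel is spanned by a positive function. The support of $a$ can be taken of arbitrarily small volume.
\end{lemma}

\begin{proof}
Write $G=G_g$, with the value $+\infty$ on the diagonal, and $G\nu(x)=\int G(x,y)\,d\nu(y)$.

\emph{Step 1: a positive measure with positive potential.} By coercivity, $E_g$ has a minimizer $w$ on the closed convex set $\{w\in H^3(M):w\geq1\hbox{ a.e.}\}$. The distribution $\nu_0=P_gw$ is nonnegative, hence a measure, and $G\nu_0=w\geq1$ almost everywhere.

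In fact $G\nu_0(x)\geq1$ for every $x$. If $\int d(x,y)^{6-n}d\nu_0(y)=\infty$, then $G\nu_0(x)=+\infty$ by \eqref{green}. Otherwise, note that the average of $|G(\cdot,y)|$ over $B_r(x)$ is at most $Cd(x,y)^{6-n}$. By dominated convergence, $G\nu_0(x)$ is the limit as $r\to0$ of the averages of $G\nu_0$ over $B_r(x)$, which proves the claim.

The kernels $G_k=\min\{G,k\}$ are continuous on $M\times M$ and increase to $G$. By compactness of $M$, there is $k$ with $G_k\nu_0>1/2$ everywhere. The set $\mathcal O$ of nonnegative measures $\nu$ with $\min_MG_k\nu>1/2$ is weak-$*$ open in the cone of nonnegative measures. Each $\nu\in\mathcal O$ satisfies $G\nu>1/2$.

\emph{Step 2: moving the measure to an arc.} The set $\mathcal O$ contains a measure with finite support. That support lies in a coordinate ball $U$, and on a smoothly embedded arc $\gamma:[0,1]\to U$. Hence $\mathcal O$ also contains $\gamma_*(\rho(s)ds)$ for some continuous $\rho>0$.

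Let $N=2^q$. Choose $b_i\in C_c^\infty(U)$, $1\leq i\leq N$, with $\int b_i^2d\mu_g=1$ and with disjoint supports contained in the balls $B_{1/N}(\gamma(i/N))$. The total volume of the supports can be as small as we wish. Put
$$f=\frac1N\sum_{i=1}^N\rho(i/N)\,b_i^2,\qquad d\nu=f\,d\mu_g .$$
For large $q$ we have $\nu\in\mathcal O$, so the smooth function $u=P_g^{-1}f$ is positive. Define $a=\sqrt{f/u}$ and $V=a^2$. Then $a\in C_c^\infty(U)$ and $P_gu=Vu$.

\emph{Step 3: a Poincar\'e inequality.} For continuous $\psi$, write $D(x,y)=\psi(x)-\psi(y)$. We claim that, if $q$ is large, then
\begin{equation}\label{gap}
\iint G\,D^2\,d\nu d\nu\geq\iint D^2\,d\nu d\nu\qquad\hbox{for all~~}\psi .
\end{equation}
The constants below do not depend on $q$. For $1\leq l\leq q$, divide the $N$ bumps into $K=2^l$ consecutive blocks of equal length. The $\nu$-mass of each block lies between $c/K$ and $C/K$. Points of two adjacent blocks are at distance at most $C_0/K$.

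Let $\pi_i$ be the restriction of $\nu$ to the $i$-th block, normalized to have mass one, and let $D_{ij}$ be the norm of $D$ in $L^2(\pi_i\otimes\pi_j)$. Minkowski's inequality gives $D_{ik}\leq D_{ij}+D_{jk}$. Hence $D_{ij}^2\leq4K\sum_pD_{p,p+1}^2$ for all $i,j$, including $i=j$, and so
$$\iint D^2d\nu d\nu\leq CK\sum_{p=1}^{K-1}D_{p,p+1}^2\leq CK^3\iint_{d\leq C_0/K}D^2d\nu d\nu .$$
Since $n\geq9$, we have
\begin{equation}\label{nine}
\sum_{l=1}^q2^{3l}\,\mathbf 1_{\{d\leq C_02^{-l}\}}\leq Cd^{-3}\leq Cd^{6-n}.
\end{equation}
Summing over $l$ gives $q\iint D^2d\nu d\nu\leq C\iint d^{6-n}D^2d\nu d\nu$. Together with \eqref{green}, this proves \eqref{gap} for large $q$.

\emph{Step 4: conclusion.} The infimum $\lambda=\inf E_g(w)/\int Vw^2d\mu_g$ is positive and attained, and $\lambda\leq1$ because $P_gu=Vu$. Let $w$ be any minimizer and put $\psi=w/u$. Then $P_gw=\lambda Vw=\lambda f\psi$. Using $u=G\nu$ and the symmetry of $G$, we compute
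$$\int Vw^2d\mu_g=\lambda\iint G(x,y)\psi(x)\psi(y)\,d\nu d\nu=\lambda\int Vw^2d\mu_g-\frac\lambda2\iint GD^2d\nu d\nu .$$
By \eqref{gap}, this forces $\lambda=1$ and forces $\psi$ to be constant on $\{f>0\}$. Then $w=P_g^{-1}(f\psi)$ is a multiple of $u$. Thus $P_g-V\geq0$. Every nonzero element of its kernel is a minimizer, so the kernel is $\R u$.
\end{proof}

We next realize the potential $-V$ by a change of metric. Let $\varphi$ be a coordinate function on $U$. Choose orthonormal $1$-forms $e^2,e^3$ on $U$ which are orthogonal to $d\varphi$, and let $h$ be the multiple of $a\,(e^2\otimes e^2-e^3\otimes e^3)$ by a positive smooth function for which
\begin{equation}\label{h}
\frac{n-6}{(n-4)(n-2)^2}\,|h|^2|d\varphi|^6=V .
\end{equation}
The tensor $h$ is smooth and compactly supported in $U$. It satisfies $\tr h=0$ and $h(\nabla\varphi,\cdot)=0$. For $\theta\in[0,2]$ and large $\omega$, set
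$$g_{\omega,\theta}=g+\theta\,\omega^{-3}\cos(\omega\varphi)\,h .$$

\begin{lemma}\label{osc}
Let $1<p<\infty$ and $p'=p/(p-1)$. There is $C$ such that, for all $\theta\in[0,2]$, all large $\omega$ and all smooth $u,v$,
$$\Big|E_{g_{\omega,\theta}}(u,v)-E_g(u,v)+\theta^2\int_MVuv\,d\mu_g\Big|\leq\frac C\omega\|u\|_{W^{3,p}}\|v\|_{W^{3,p'}} .$$
\end{lemma}

\begin{proof}
We first rewrite \eqref{E}, for an arbitrary metric, so that its coefficients contain at most three derivatives of the metric. Integration by parts gives
\begin{align*}
\int\Delta^2J\,uv&=-\int\langle\nabla J,\nabla\Delta(uv)\rangle,&
\int\Delta J\langle\nabla u,\nabla v\rangle&=-\int\big\langle\nabla J,\nabla\langle\nabla u,\nabla v\rangle\big\rangle,\\
\int\delta(A\,dJ)\,uv&=\int A(\nabla J,\nabla(uv)),&
\int J\Delta J\,uv&=-\int\langle\nabla J,\nabla(Juv)\rangle .
\end{align*}
In the terms with $\Delta(J^2)$ and $\Delta|A|^2$ we move the Laplacian onto $uv$. In the two Bach terms we integrate by parts once, and use $C_{ijk}\nabla^kA^{ij}=\frac12|C|^2$. The outcome is
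\begin{align}
E(u,v)=E^0(u,v)&-\frac{16}{n-4}\int C_{ijk}\nabla^k(\nabla^iu\nabla^jv)-\frac{8(n-6)}{n-4}\int C_{ijk}A^{ij}\nabla^k(uv)\nonumber\\
&-\frac{4(n-6)}{n-4}\int|C|^2uv .\label{weak}
\end{align}
Here $E^0$ involves at most three derivatives of each of $u$ and $v$. Its coefficients are smooth functions of $\nabla J$ and of the $2$-jet of the metric.

Let a tilde denote quantities of $g_{\omega,\theta}$. We have $\tilde g-g=O(\omega^{-1})$ in $C^2$. Since $h$ is trace free and $h(\nabla\varphi,\cdot)=0$, only the Laplacian contributes to the leading term of the linearized Ricci tensor. Thus
$$\widetilde{\rm Ric}={\rm Ric}+\frac{\theta}{2\omega}|d\varphi|^2\cos(\omega\varphi)\,h+\mathcal R,\qquad\|\mathcal R\|_{C^1}=O(\omega^{-1}).$$
Taking the trace gives $\tilde J-J=O(\omega^{-1})$ in $C^1$. So the coefficients of $E^0$ change by $O(\omega^{-1})$. Moreover, uniformly on $M$,
$$\tilde C_{ijk}=C_{ijk}-\frac{\theta|d\varphi|^2}{2(n-2)}\sin(\omega\varphi)\,(h_{ij}\varphi_k-h_{ik}\varphi_j)+O(\omega^{-1}).$$
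The tensor in parentheses has squared norm $2|h|^2|d\varphi|^2$. Therefore
$$|\tilde C|^2=|C|^2+\frac{\theta^2|h|^2|d\varphi|^6}{4(n-2)^2}+F_1\sin(\omega\varphi)+F_2\cos(2\omega\varphi)+O(\omega^{-1}),$$
where $F_1,F_2\in C_c^\infty(U)$ do not depend on $\omega$.

Insert these expansions into \eqref{weak}. By \eqref{h}, the second term in $|\tilde C|^2$ contributes $-\theta^2\int Vuv$. Each oscillating term is $\sin(\omega\varphi)$ or $\cos(2\omega\varphi)$ times a bilinear expression with smooth coefficients supported in $U$, containing at most two derivatives of each of $u$ and $v$. As $d\varphi\neq0$ on $U$, one more integration by parts bounds it by $C\omega^{-1}\|u\|_{W^{3,p}}\|v\|_{W^{3,p'}}$.
\end{proof}

\begin{theorem}\label{dense}
Let $(M^n,g)$ be closed and connected, with $n\geq9$ and $P_g$ coercive. For any $\epsilon>0$ and $0<\alpha<1$ there is a smooth metric $\tilde g$ such that
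$$\|\tilde g-g\|_{C^{2,\alpha}}<\epsilon,\qquad0<\lambda_1(P_{\tilde g})<\epsilon,\qquad G_{\tilde g}>0,$$
and $\tilde g=g$ outside a set of volume less than $\epsilon$.
\end{theorem}

\begin{proof}
Take $V$ from Lemma \ref{potential}, with support of volume less than $\epsilon$, and let $u>0$ span the kernel of $P_g-V$. Note that $g_{\omega,\theta}\to g$ in $C^{2,\alpha}$ as $\omega\to\infty$, uniformly in $\theta$. Let $\lambda_i(\omega,\theta)$ be the eigenvalues of $P_{g_{\omega,\theta}}$. By Lemma \ref{osc} with $p=2$, inequality \eqref{garding} for $g$, and the min-max principle,
$$\lambda_i(\omega,\theta)\to\lambda_i(P_g-\theta^2V)\qquad\hbox{as~~}\omega\to\infty,$$
uniformly in $\theta\in[0,2]$, for $i=1,2$.

For $\theta<1$ the operator $P_g-\theta^2V=(1-\theta^2)P_g+\theta^2(P_g-V)$ is coercive. For $\theta>1$ it has a negative eigenvalue, as one sees by testing with $u$. Hence, for large $\omega$, the function $\theta\mapsto\lambda_1(\omega,\theta)$ has a first zero $\theta_\omega$, and $\theta_\omega\to1$. Since $\lambda_2(P_g-V)>0$, the kernel of $P_{g_{\omega,\theta_\omega}}$ is one-dimensional.

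Fix $p>n$, and let $u_\omega$ span this kernel, with $\|u_\omega\|_{W^{3,p}}=1$. Lemma \ref{osc} shows that $(P_g-V)u_\omega\to0$ in $W^{-3,p}$. The elliptic operator $P_g-V:W^{3,p}\to W^{-3,p}$ is Fredholm with kernel $\R u$. So, after a choice of signs, $u_\omega\to u/\|u\|_{W^{3,p}}$ in $W^{3,p}$, and hence uniformly. Thus $u_\omega>0$ for large $\omega$. Fix such an $\omega$, so large that $\|g_{\omega,\theta}-g\|_{C^{2,\alpha}}<\epsilon$ for all $\theta$.

For $\theta$ near $\theta_\omega$, the eigenvalue $\lambda=\lambda_1(\omega,\theta)$ is simple. Its $L^2$-normalized eigenfunction $\phi_\theta$ depends smoothly on $\theta$, so we may assume $\phi_\theta\geq c>0$. Let $\Pi_\theta$ be the orthogonal projection onto $\phi_\theta$. The operator $P_{g_{\omega,\theta}}+\Pi_\theta$ is invertible for these $\theta$, including $\theta=\theta_\omega$. By \eqref{green}, the kernel $G'_\theta$ of its inverse satisfies $G'_\theta\geq-C$ uniformly. For $\theta<\theta_\omega$ we have $\lambda>0$, and
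$$G_{g_{\omega,\theta}}(x,y)=G'_\theta(x,y)+\frac{\phi_\theta(x)\phi_\theta(y)}{\lambda(1+\lambda)}\geq-C+\frac{c^2}{\lambda(1+\lambda)} .$$
As $\theta$ increases to $\theta_\omega$, $\lambda$ tends to zero and the right side becomes positive. We take $\tilde g=g_{\omega,\theta}$ for such a $\theta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(b)]
Apply Theorem \ref{dense} to the metric given by part (a). The new metric differs from it on a set of arbitrarily small volume. A nonzero sign of the Yamabe constant is the sign of $\lambda_1(L_g)$, and it is preserved by $C^2$-small perturbations.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
By Theorem \ref{main}(a) and Theorem \ref{dense}, there is a metric $g$ with $G_g>0$ and
$$0<\lambda_1(P_g)\,{\rm vol}(M,g)^{6/n}<\Lambda^{-2/2^\sharp}Y_6(S^n).$$
These conditions are open. Let $g$ satisfy them, let $f$ be as in the statement, and put
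$$\|u\|_f=\Big(\int_Mf|u|^{2^\sharp}d\mu_g\Big)^{1/2^\sharp},\qquad Y_f=\inf_{u\neq0}\frac{E_g(u)}{\|u\|_f^2}>0 .$$
Testing with the first eigenfunction and using H\"older's inequality, we obtain
$$Y_f\leq(\min f)^{-2/2^\sharp}\lambda_1(P_g)\,{\rm vol}(M,g)^{6/n}<(\max f)^{-2/2^\sharp}Y_6(S^n).$$
When $P_g$ is coercive and $Y_f<(\max f)^{-2/2^\sharp}Y_6(S^n)$, a theorem of Mazumdar \cite{maz} states that $Y_f$ is attained by a function $u\in C^6(M)$; see also \cite[Section 3]{ch}. We normalize $\|u\|_f=1$, so that $P_gu=Y_ff|u|^{2^\sharp-2}u$.

The positivity of $u$ follows by the usual argument. Let $v=P_g^{-1}|P_gu|$. Since $G_g>0$, we have $v>0$ and $v\geq|u|$, so $\|v\|_f\geq1$. On the other hand,
$$Y_f\|v\|_f^2\leq E_g(v)=Y_f\int_Mf|u|^{2^\sharp-1}v\,d\mu_g\leq Y_f\|v\|_f .$$
Hence $\|v\|_f=1$ and $|u|=v>0$. So $u$ has a sign, and it is smooth by elliptic regularity. A constant multiple of $u$ solves the equation. The case $f=1$ gives the statement about $Y_6(M,g)$.
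\end{proof}

\appendix
\section{Appendix: Proof of Lemma \ref{model}}\label{app}

Put $m=n-2\geq5$. It is enough to treat $c\neq0$, since the case $c=0$ follows by letting $c\to0$ with $u$ fixed. After multiplying the metric by $c^2$, we are on $\mathbb H^m\times S^2$, where $\mathbb H^m$ has curvature $-1$ and the sphere has curvature
$$K=c^{-2}=1+(m+1)\tau,\qquad\tau\geq0 .$$
We must show that $P\geq\mu_0K^3$ and $L\geq K/4$ on this product.

\medskip
\noindent{\bf The symbol.} The Schouten tensor is parallel. Its eigenvalues on the two factors are
$$\alpha=-\frac12-\frac\tau m,\qquad\beta=\frac12+\tau,\qquad\hbox{and}\qquad J=m\alpha+2\beta=\frac{2-m}{2}+\tau .$$
On a product of Einstein manifolds, $A^{kl}R_{ikjl}=((n-2)A^2+JA)_{ij}$. Hence
\begin{gather*}
B=nA^2-|A|^2g,\\
Q=\tfrac{n^2-4}{4}J^3-4nJ|A|^2+16\tr A^3+\tfrac{16}{n-4}\big(n\tr A^3-J|A|^2\big).
\end{gather*}
Let $x$ and $y$ denote the nonnegative Laplacians of the two factors. They commute, and $P$ and $L$ are polynomials in them. By the spectral theorem we may regard them as numbers
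$$x=\frac{(m-1)^2}{4}+\zeta,\quad\zeta\geq0,\qquad y=\ell(\ell+1)K,\quad\ell=0,1,2,\dots$$
In particular
\begin{equation}\label{L}
L=x+y+\frac m2J=\frac14+\frac{m\tau}{2}+\zeta+y\geq\frac K4 .
\end{equation}
Substituting into \eqref{P} and collecting terms as in Juhl \cite{juhl}, we get $P=L^3-4LM_4+M_6$, where
\begin{align*}
M_4&=4(\alpha x+\beta y)+J^2+(m-2)|A|^2,\\
M_6&=\tfrac{16}{m-2}\big[4(m-1)(\alpha^2x+\beta^2y)-|A|^2(x+y)\big]+\tfrac{8m}{m-2}\big[J|A|^2+2(m-4)\tr A^3\big].
\end{align*}
Let $\kappa=\beta-\alpha$. Eliminating $y=L-x-mJ/2$ gives
\begin{align*}
M_4&=4\beta L-\kappa\big[4x+2m^2\beta-2m(m-1)\kappa\big],\\
M_6&=48\beta^2L+\tfrac{16(\beta^2-\alpha^2)}{m-2}\big[mL-4(m-1)x-2m^2((m-2)\alpha+\beta)\big].
\end{align*}
Now set
$$a=\frac1m,\qquad b=\frac1{m-2},\qquad\sigma=a+b .$$
We have $b-a=2ab$, $m\sigma=2+2b$, $\kappa=1+(1+a)\tau$ and $\beta^2-\alpha^2=(1-a)\kappa\tau$. With the values of $\alpha,\beta,x$ above,
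\begin{align*}
M_4&=4\beta L-2\kappa(\beta+2\zeta),\\
M_6&=48\beta^2L+16(1+b)\kappa\tau\big[L-(3-a+4\tau)-4(1-a)\zeta\big].
\end{align*}
Writing $X=L-8\beta$, we arrive at
\begin{equation}\label{symbol}
P=\Psi(L)+16\kappa\zeta\big[L-4(1+ab)\tau\big],
\end{equation}
where
\begin{align*}
\Psi(L)&=LX^2+4\tau EL-16(1+b)\kappa\tau(3-a+4\tau)=LX^2+4\tau EX+16\tau F,\\
E&=e_0+e_1\tau,\qquad e_0=3+a+4b,\qquad e_1=2+4a+6b,\\
F&=\tfrac32\sigma+\big(1+\tfrac{11}{2}\sigma+\tfrac32ab+\tfrac12a^2\big)\tau+6\sigma\tau^2 .
\end{align*}

\medskip
\noindent{\bf Positivity.} We claim that there is $c_1>0$, depending only on $m$, with
\begin{equation}\label{claim}
P\geq c_1\tau^3\qquad\hbox{for all~~}\tau,\zeta\geq0\hbox{~~and all~~}\ell .
\end{equation}
In the first two cases below, the bracket in \eqref{symbol} is positive, and we shall show that $\tau E^2\leq4(1-\epsilon)^2LF$ for some $\epsilon=\epsilon(m)\in(0,1)$. This gives $|4\tau EX|\leq(1-\epsilon)(LX^2+16\tau F)$, and hence
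$$P\geq\Psi(L)\geq16\epsilon\tau F\geq96\epsilon\sigma\tau^3 .$$

\emph{Case 1: $m\geq9$.} By \eqref{L}, $4L\geq1+2m\tau$, so the bracket in \eqref{symbol} is positive. Write
$$(1+2m\tau)F-\tau E^2=k_0+k_1\tau+k_2\tau^2+k_3\tau^3 .$$
Since $a\leq1/9$ and $b\leq1/7$, we have $e_0<3.7$, $e_1<3.31$ and $e_0^2\leq9+6.7(a+4b)$. Therefore
\begin{align*}
k_0&=\tfrac32\sigma>3/m,\\
k_1&\geq1+\tfrac{11}{2}\sigma+3m\sigma-e_0^2\geq-2-1.2a-15.3b>-4.4,\\
k_2&\geq2m+11m\sigma-2e_0e_1>2m-2.5,\\
k_3&=12m\sigma-e_1^2>13 .
\end{align*}
As $4k_0k_2>24-30/m>20>4.4^2$, this cubic is positive on $[0,\infty)$, and its leading coefficient is positive. So $\tau E^2/((1+2m\tau)F)$ has supremum less than one, as required.

\emph{Case 2: $5\leq m\leq8$ and $\ell\geq1$.} Now $y\geq2K$, so $4L\geq9+58\tau$, and the bracket in \eqref{symbol} is again positive. Also $F\geq0.4+2.6\tau+1.75\tau^2$ and $E\leq4.6+4.8\tau$. Thus
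$$4LF\geq46\tau+166\tau^2+101\tau^3\geq2\tau E^2 .$$

\emph{Case 3: $5\leq m\leq8$ and $\ell=0$.} Here $L=L_0+\zeta$ with $L_0=\frac14+\frac{m\tau}{2}$. Expanding \eqref{symbol} gives $P=\zeta^3+p_2\zeta^2+p_1\zeta+p_0$, where
\begin{align*}
p_2&=\tfrac{35}{4}+\big(\tfrac{3m}{2}+16a\big)\tau,\\
p_1&=\tfrac{259}{16}+\big(\tfrac{3m}{4}+8+40a-16b\big)\tau+r\tau^2,\qquad r=\tfrac34m^2-8m+16-24b+32a^2,\\
p_0&=\Psi(L_0)=\tfrac{225}{64}+q_1\tau+q_2\tau^2+q_3\tau^3 .
\end{align*}
The coefficients are rational numbers. To within $0.01$ they are:
\begin{center}
\begin{tabular}{c|rrrr}
$m$&$5$&$6$&$7$&$8$\\ \hline
$r$&$-11.97$&$-10.11$&$-7.40$&$-3.50$\\
$q_1$&$-9.73$&$-0.94$&$6.74$&$13.88$\\
$q_2$&$3.81$&$26.81$&$42.67$&$53.13$\\
$q_3$&$21.23$&$31.67$&$35.90$&$36.00$
\end{tabular}
\end{center}
In all four cases $p_2\geq10\tau$, $p_1\geq-12\tau^2$ and $p_0\geq3.5-10\tau+21\tau^3$. Since $10\tau\zeta^2-12\tau^2\zeta\geq-3.6\tau^3$, it follows that
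$$P\geq3.5-10\tau+17\tau^3\geq\tau^3 .$$
The last step uses $16\tau^3+1.75+1.75\geq3\cdot49^{1/3}\tau\geq10\tau$. This proves \eqref{claim}.

\medskip
It remains to consider small $\tau$. At $\tau=0$, formula \eqref{symbol} reads $P=L\big[(L-4)^2+16\zeta\big]$. This is positive, because $\zeta=0$ forces $L=(\ell+\frac12)^2\neq4$. So $P>0$ for all $\tau\geq0$. For $\tau\in[0,1]$, $P$ is continuous and tends to infinity uniformly as $\zeta+\ell\to\infty$, and hence it has a positive lower bound. For $\tau\geq1$ we use \eqref{claim}. Altogether $P\geq\mu_0K^3$, and Lemma \ref{model} is proved. \qed

\begin{remark}
On the same products the Paneitz-Branson operator equals $L^2-M_4$. For $\zeta=\ell=0$ this is $(L-2\beta)^2-2(1-a)\beta\tau$, which is negative at $\tau=\frac{3}{2(m-4)}$. So Lemma \ref{model} has no fourth order counterpart.
\end{remark}\begin{thebibliography}{99}

\bibitem{adh}
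B. Ammann, M. Dahl and E. Humbert, \textit{Smooth Yamabe invariant and surgery}, J. Differential Geom. 94 (2013), 1-58.

\bibitem{cg}
J. Case and A. R. Gover, \textit{The GJMS operators in geometry, analysis, and physics}, preprint (2025), arXiv:2509.16047.

\bibitem{cm}
J. Case and A. Malchiodi, \textit{A factorization of the GJMS operators of special Einstein products and applications}, J. London Math. Soc. (2) 110 (2024).

\bibitem{ch}
X. Chen and F. Hou, \textit{Remarks on GJMS operator of order six}, Pacific J. Math. 289 (2017), 35-70.

\bibitem{gkw}
L. Gong, S. Kim and J. Wei, \textit{An ambient metric framework for sharp compactness of the constant $Q_{2N}$-curvature problem}, preprint (2026), arXiv:2611.06551.

\bibitem{glw}
L. Gong, M. Li and J. Wei, \textit{A counterexample to a strong maximum principle for the sixth-order GJMS operator}, preprint (2026), arXiv:2608.24148.

\bibitem{gover}
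A. R. Gover, \textit{Laplacian operators and $Q$-curvature on conformally Einstein manifolds}, Math. Ann. 336 (2006), 311-334.

\bibitem{gjms}
C. R. Graham, R. Jenne, L. Mason and G. Sparling, \textit{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) 46 (1992), 557-565.

\bibitem{gl1}
M. Gromov and H. B. Lawson, \textit{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. (2) 111 (1980), 423-434.

\bibitem{gl2}
M. Gromov and H. B. Lawson, \textit{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. (2) 111 (1980), 209-230.

\bibitem{gm}
M. Gursky and A. Malchiodi, \textit{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015), 2137-2173.

\bibitem{hy}
F. Hang and P. Yang, \textit{$Q$-curvature on a class of manifolds with dimension at least 5}, Comm. Pure Appl. Math. 69 (2016), 1452-1491.

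\bibitem{juhl}
A. Juhl, \textit{Explicit formulas for GJMS-operators and $Q$-curvatures}, Geom. Funct. Anal. 23 (2013), 1278-1370.

\bibitem{li}
M. Li, \textit{On the positivity of Yamabe invariant and Paneitz operator}, preprint (2026), arXiv:2608.09279.

\bibitem{mat}
Y. Matsumoto, \textit{A GJMS construction for 2-tensors and the second variation of the total $Q$-curvature}, Pacific J. Math. 262 (2013), 437-455.

\bibitem{maz}
S. Mazumdar, \textit{GJMS-type operators on a compact Riemannian manifold: best constants and Coron-type solutions}, J. Differential Equations 261 (2016), 4997-5034.

\bibitem{mn}
S. Mazumdar and C. B. Ndiaye, \textit{Barycenter technique for the higher order $Q$-curvature equation}, preprint (2026), arXiv:2603.06249.

\bibitem{mv}
S. Mazumdar and J. V\'etois, \textit{Existence results for the higher-order $Q$-curvature equation}, Calc. Var. Partial Differential Equations 63 (2024).

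\bibitem{qr}
J. Qing and D. Raske, \textit{On positive solutions to semilinear conformally invariant equations on locally conformally flat manifolds}, Int. Math. Res. Not. (2006), Art. ID 94172.

\bibitem{rt}
J. Rauch and M. Taylor, \textit{Potential and scattering theory on wildly perturbed domains}, J. Functional Analysis 18 (1975), 27-59.

\bibitem{ss}
I. Schnieders and G. Sweers, \textit{A biharmonic converse to Krein-Rutman: a maximum principle near a positive eigenfunction}, Positivity 24 (2020), 677-710.

\bibitem{sy}
R. Schoen and S.-T. Yau, \textit{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159-183.

\end{thebibliography}
\end{document}
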